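\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newcommand{\restatedhead}{}
\newtheorem*{restatedaux}{\restatedhead}
\newenvironment{restated}[2]{%
  \renewcommand{\restatedhead}{Theorem~\ref{#1}}%
  \begin{restatedaux}[#2, restated]}{\end{restatedaux}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\FG}{\mathrm{FG}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\tx}{\tilde{\mathbf x}}
\newcommand{\T}{\mathbf T}
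\newcommand{\F}{\mathbf F}

\title{\textbf{Extra Facilities Against Coalitions: The Filled-Gap Mechanism
for Group-Strategyproof Facility Location}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider facility location without money on the real line when coalitions of
agents can coordinate their reports. Lu, Sun, Wang, and Zhu (2010) asked whether
a randomized group-strategyproof mechanism can approximate the optimal social
cost within a constant factor. For \(k\ge2\) facilities, the known
group-strategyproof guarantees grow linearly with the number of agents.

We give a positive answer on the line when the mechanism may open a constant
factor more facilities than the optimum. For every \(k\) and
\(\varepsilon\in(0,1]\), the \emph{Filled-Gap} mechanism is group-strategyproof
in expectation, opens \(O(k/\varepsilon)\) facilities in every realization, and
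has expected social cost at most \((1+\varepsilon)\OPT_k\). The mechanism samples
a set of reports with probability governed by the product of its gaps, and then
opens one more facility at a uniformly random point of each gap. The added
facilities make the agents' expected costs obey a maximum principle, which rules
out every profitable joint deviation. The question with exactly \(k\) facilities
on the line remains open.
\end{abstract}

\section*{Generative AI disclosure}

The mechanism, the proofs, and the text were produced by an AI system. They have
not been checked by a human referee or by a proof assistant.

\tableofcontents

\section{Introduction}\label{sec:intro}

A planner who places public facilities often has to ask the users where they
are. Those users are rarely isolated from one another. Neighbors, tenants'
associations, and departments of a firm can agree on what to report. A mechanism
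that deters individual lies may therefore still be easy to manipulate. The
appropriate requirement is \emph{group strategyproofness}: no coalition should
have a joint misreport that benefits all of its members.

We study this requirement in the framework of approximate mechanism design
without money~\cite{PT}. There are \(n\) agents on the real line, and each pays
her distance to the nearest open facility. The mechanism may randomize, in which
case the agents compare expected distances. Its expected total cost is measured
against \(\OPT_k\), the least total cost attainable with \(k\) facilities.

With one facility, coalitions cause no loss, because the median is both optimal
and group-strategyproof~\cite{Moulin}. With two facilities, deterministic
strategyproof mechanisms lose a factor \(\Omega(n)\). Lu, Sun, Wang, and
Zhu~\cite{Lu} proved this and showed that the randomized Proportional Mechanism
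achieves factor \(4\). They also observed that their mechanism is not
group-strategyproof, and they asked for a randomized group-strategyproof
mechanism with a constant ratio.

Recent work has improved the guarantees against individual deviations, both for
two facilities~\cite{MaPeng,Jia} and for three~\cite{AMS,Jia}. Against
coalitions the guarantees are still linear. Opening at the two extreme reports
gives ratio \(n-2\) for \(k=2\)~\cite{PT}, and the Equal Cost mechanism of
Fotakis and Tzamos gives ratio \(n\) for every \(k\)~\cite{FTconcave}.

Four agents suffice to show the difficulty. The Global Pair
mechanism~\cite{MaPeng,Jia} opens at two reports chosen with probability
proportional to their distance. At the profile \((0,1,2,3)\), the expected costs
are \((0.5,0.6,0.6,0.5)\). If the agents instead report
\((0.45,0.45,2.55,2.55)\), their costs become \((0.45,0.55,0.55,0.45)\). The
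coalition gains by concentrating its reports and thereby removing the
randomness.

A standard relaxation in clustering lets the algorithm open more facilities than
the optimum it is compared with~\cite{LinVitter}. This does not rescue the known
group-strategyproof rules. Suppose that they may open \(M<n\) facilities. A
percentile rule~\cite{SBS} ignores some rank, so it incurs positive cost on a
profile with \(\OPT_3=0\). Equal Cost gives every agent cost \(1/2\) when there
is one agent at each of \(1,\ldots,M\) and all the others are at \(0\). On that
profile \(\OPT_1\le M(M+1)/2\), so the ratio is again linear in \(n\).

\subsection{Our contribution}

We show that \(O(k)\) facilities suffice for a group-strategyproof constant
approximation of \(\OPT_k\) on the line. To our knowledge, no earlier
group-strategyproof mechanism for \(k\ge2\) has both its number of facilities
and its approximation ratio bounded independently of \(n\).

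The \emph{Filled-Gap} mechanism \(\FG_q\) is anonymous and has one integer
parameter \(q\ge1\). It first computes a price \(\lambda\) from the reports. It
then selects a random set of reports, of no fixed size, using weights given by
the product of the consecutive gaps and a factor \(1/\lambda\) per selected
report. Facilities open at the selected reports and at a uniformly random point
of every gap.

Our first theorem is the incentive guarantee.

\begin{mainthm}[Group strategyproofness]\label{thm:gsp}
For every \(q\ge1\), the mechanism \(\FG_q\) is group-strategyproof in
expectation.
\end{mainthm}

The other two theorems bound the cost and the number of facilities.

\begin{mainthm}[Social-cost approximation]\label{thm:cost}
For all integers \(q>k\ge1\) and every profile \(\x\),
\[
  \E\bigl[\SC(\x,\FG_q(\x))\bigr]\le\frac{q}{q-k}\,\OPT_k(\x).
\]
\end{mainthm}

\begin{mainthm}[Number of facilities]\label{thm:size}
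On every profile, \(\FG_q\) opens at most \(16q+1\) facilities in expectation
and at most \(32q+9\) facilities with probability one.
\end{mainthm}

For \(\varepsilon\in(0,1]\), taking \(q=\lceil(1+1/\varepsilon)k\rceil\) gives a
\((1+\varepsilon)\)-approximation with \(O(k/\varepsilon)\) facilities. No number
of facilities independent of \(n\) can give a ratio below \(1\), even without
incentive constraints (Section~\ref{sec:discussion}).

These results settle the resource-augmented form of the question of Lu et al.\
on the line. They do not settle its original form, in which the mechanism and
the optimum have the same number of facilities.

The proofs rest on three ideas. First, filling the gaps turns the expected cost
into the diagonal of a Green's function. Two such cost functions can be compared
on the whole line once they are compared at the locations that a coalition has
vacated. Second, we choose the price using only the cost function, and in a
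monotone way, so that a coalition cannot profit from moving the price. Third, we
recouple the lottery so that its size is always bounded while every expected
cost stays exactly the same.

\subsection{Related work}

The survey of Chan et al.~\cite{Survey} describes the many variants of strategic
facility location. For \(k\ge3\), no deterministic anonymous strategyproof
mechanism with \(k\) facilities has a bounded ratio on the line~\cite{FTdet}.
Ratios independent of \(n\) are known for every \(k\) if selected agents are
forced to use their own facilities~\cite{FTimposing}, or if
\(n=k+1\)~\cite{FTconcave}. We make neither assumption. Tang, Yu, and
Zhao~\cite{TYZ} show that group strategyproofness is very restrictive in
strictly convex spaces of higher dimension, already for one facility.
Caragiannis et al.~\cite{Caragiannis} use extra capacity to obtain truthful
assignments of agents to facilities whose locations are fixed.

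The closest group-strategyproof mechanism is Equal Cost~\cite{FTconcave}. It
chooses the smallest feasible value of a scale parameter and then makes all
agents' expected costs equal. We also choose a smallest feasible parameter, and
our incentive proof likewise distinguishes whether a deviation raises or lowers
it. Equal costs force a ratio linear in \(n\), however. Our cost function must be
low where agents are numerous and may be high where they are few.

Weighting a set of reports by the product of its gaps is due to Aziz, Mackenzie,
and Suzuki~\cite{AMS} and to Jia~\cite{Jia}. It is a one-dimensional case of
volume sampling~\cite{DRVW}. Their mechanisms select exactly \(k\) reports, and
they are strategyproof for \(k\le3\) and manipulable by a single agent for
\(k\ge4\). Jia's analysis represents the product by a random cut in each gap,
whereas we open a facility at a random point of each gap. We use the weights
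from these papers but none of their theorems.

Several of our tools are classical. Replacing a bound on the number of
facilities by a price is the Lagrangian method of Jain and Vazirani~\cite{JV}.
At a fixed price, our random set is the root set of a random spanning forest of
a path; see Avena and Gaudilli\`ere~\cite{AG}. The product form of
one-dimensional Green's functions is treated by Gantmacher and Krein~\cite{GK},
and maximum principles for potential matrices and their entrywise products by
Dellacherie, Mart\'inez, and San Mart\'in~\cite{DMS}. The recoupling step uses
antithetic variates~\cite{HM}. We prove all the facts that we need.

\paragraph{Road map.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:mechanism} defines
\(\FG_q\) and derives formulas for its costs. Theorems~\ref{thm:gsp},
\ref{thm:cost}, and~\ref{thm:size} are proved in Sections~\ref{sec:gsp},
\ref{sec:cost}, and~\ref{sec:size}, respectively. Section~\ref{sec:discussion}
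lists what remains open.

\section{Preliminaries}\label{sec:prelim}

A \emph{profile} \(\x=(x_1,\ldots,x_n)\in\R^n\) lists the locations of the agents
in \(N=\{1,\ldots,n\}\). For a finite nonempty set \(F\subseteq\R\), write
\[
  d(t,F):=\min_{f\in F}|t-f|,\qquad
  \SC(\x,F):=\sum_{i\in N}d(x_i,F),\qquad
  \OPT_k(\x):=\min_{1\le|F|\le k}\SC(\x,F).
\]
A \emph{mechanism} \(\mathcal M\) assigns to each reported profile \(\x\) a
random finite nonempty set \(\mathcal M(\x)\) of facilities. Every agent is free
to use the facility nearest to her true location.

\begin{definition}[Group strategyproofness in expectation]
A mechanism \(\mathcal M\) is \emph{group-strategyproof in expectation} if the
following holds for every profile \(\x\), every nonempty \(S\subseteq N\), and
every profile \(\tx\) that agrees with \(\x\) outside \(S\). There is an agent
\(i\in S\) such that
\[
  \E\bigl[d(x_i,\mathcal M(\x))\bigr]\le\E\bigl[d(x_i,\mathcal M(\tx))\bigr].
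\]
\end{definition}

This is the notion of~\cite{Lu,FTconcave}. Coalitions of size one give
strategyproofness in expectation.

For a finite nonempty set \(A=\{a_0<\cdots<a_r\}\), its \emph{gaps} are the
intervals \([a_{j-1},a_j]\), and its \emph{gap product} is
\[
  \Delta(A):=\prod_{j=1}^r(a_j-a_{j-1}).
\]
A singleton has gap product \(1\). We write \(s_+:=\max\{s,0\}\).

\section{The Filled-Gap mechanism}\label{sec:mechanism}

The mechanism always opens a facility at the origin. Any other point fixed in
advance would serve equally well. We first describe the lottery at a given
price, and then the choice of the price.

\medskip\noindent\textbf{The lottery at a fixed price}\medskip

A \emph{weighting} is a function \(m:\R\to[0,\infty)\) with finite support and
\(m(0)=0\). Put \(|m|:=\sum_zm(z)\) and \(m(T):=\prod_{z\in T}m(z)\). Let
\(\T_m\) be the random subset of \(\supp m\), possibly empty, with
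\begin{equation}\label{eq:law}
  \Pr(\T_m=T)\ \propto\ m(T)\,\Delta(T\cup\{0\}).
\end{equation}
For a finite set \(T\subseteq\R\setminus\{0\}\), let \(\Fill(T)\) consist of the
points of \(T\cup\{0\}\) together with an independent uniformly random point from
each gap of \(T\cup\{0\}\). This set has \(2|T|+1\) points almost surely. Define
the \emph{cost function} and the \emph{mean size} of \(m\) by
\[
  G_m(t):=\E\bigl[d(t,\Fill(\T_m))\bigr],\qquad \tau(m):=\E|\T_m|.
\]

A profile \(\x\) and a \emph{price} \(\lambda>0\) determine the weighting
\[
  m_{\x,\lambda}(z):=\frac{|\{i:x_i=z\}|}{\lambda}\qquad(z\ne0).
\]
We denote its random set, cost function, and mean size by \(\T_{\x,\lambda}\),
\(G_{\x,\lambda}\), and \(\tau_{\x,\lambda}\). At price zero, let \(\T_{\x,0}\)
be the set of all nonzero reported locations, and define \(G_{\x,0}\) and
\(\tau_{\x,0}\) from it in the same way.

The weight of \(T\) in~\eqref{eq:law} is a positive constant times
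\(\lambda^{-|T|}\). Hence the law of \(\T_{\x,\lambda}\) is continuous in
\(\lambda\in[0,\infty)\). So are \(\tau_{\x,\lambda}\) and each value
\(G_{\x,\lambda}(t)\). Moreover, \(\tau_{\x,\lambda}\to0\) as
\(\lambda\to\infty\).

\begin{example}[Two agents]
Let \(\x=(1,3)\) and \(\lambda=2\). The sets \(\emptyset\), \(\{1\}\), \(\{3\}\),
\(\{1,3\}\) have weights \(1,\frac12,\frac32,\frac12\), and thus probabilities
\(\frac27,\frac17,\frac37,\frac17\). The agents' expected costs are \(4/7\) and
\(8/7\), and the mean size is \(6/7\). The social cost equals the price times the
mean size, an identity that holds in general.
\end{example}

\medskip\noindent\textbf{The price}\medskip

For a function \(G:\R\to[0,\infty)\), define its \emph{covering number} by
\[
  K(G):=\inf_{\F}\ \E\bigl|\F\setminus\{0\}\bigr|,
\]
where the infimum is over all random finite sets \(\F\ni0\) that satisfy
\(\E[d(t,\F)]\le G(t)\) for every \(t\in\R\). Two properties are immediate:
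\begin{equation}\label{eq:K-basic}
  \tilde G\le G\ \Longrightarrow\ K(G)\le K(\tilde G),
  \qquad\text{and}\qquad
  K(G_m)\le2\tau(m).
\end{equation}
The price of a profile is
\begin{equation}\label{eq:price}
  \lambda_q(\x):=\inf\bigl\{\lambda>0:K(G_{\x,\lambda})\le2q\bigr\}.
\end{equation}
It is finite because \(\tau_{\x,\lambda}\to0\). One might instead take the
smallest price at which the mean size is at most \(q\). That simpler rule is
manipulable.

\begin{example}[The mean size cannot set the price]
Let \(q=5\), and place eight agents at \(jL\) and \(jL+1\) for \(j=1,\ldots,4\).
Fix \(\lambda\) and let \(L\to\infty\). In the limit, the random set meets each
of the four pairs, and it contains both points of a given pair with probability
\(1/(2\lambda+1)\). The simpler rule therefore selects a price tending to
\(3/2\). By Lemma~\ref{lem:formulas}(iii) below, every agent's cost tends to
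\(15/16\). If each pair reports its midpoint, then the price drops to zero and
every cost is at most \(1/2\).
\end{example}

The set \(\T_m\) can be very large with small probability. We replace it by the
set given in the next lemma, which is proved in Section~\ref{sec:recouple}.

\begin{lemma}[Bounded recoupling]\label{lem:recouple}
For every weighting \(m\), there is a random set \(\T_m^\circ\subseteq\supp m\)
such that \(\E|\T_m^\circ|=\tau(m)\), \(|\T_m^\circ|\le2\tau(m)+4\) almost
surely, and
\[
  \E\bigl[d(t,\Fill(\T_m^\circ))\bigr]=G_m(t)\qquad\text{for every }t\in\R.
\]
\end{lemma}

\noindent\textbf{Description of \(\FG_q\).}
Let \(\x\) be the reported profile.
\begin{enumerate}
\item Set \(\lambda:=\lambda_q(\x)\).
\item If \(\lambda>0\), draw \(T\) from the law of \(\T_m^\circ\), where
\(m=m_{\x,\lambda}\). If \(\lambda=0\), let \(T\) be the set of all nonzero
reported locations.
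\item Open the facilities in \(\Fill(T)\).
\end{enumerate}
Thus, when the reports are \(\x\), an agent whose true location is \(t\) has
expected cost \(G_{\x,\lambda_q(\x)}(t)\).

\subsection{A product formula for the cost}

The random facility in each gap has the following effect.

\begin{lemma}[Filling a gap]\label{lem:fill}
If \(t\) lies in a gap \([a,b]\) of \(T\cup\{0\}\), then
\[
  \E\bigl[d(t,\Fill(T))\bigr]=\frac{(t-a)(b-t)}{b-a}.
\]
Consequently, for every \(t\notin T\cup\{0\}\),
\[
  \E\bigl[d(t,\Fill(T))\bigr]=\frac{\Delta(T\cup\{0,t\})}{\Delta(T\cup\{0\})}.
\]
\end{lemma}

\begin{proof}
Put \(\ell:=b-a\) and \(s:=\min\{t-a,b-t\}\). The distance is at most \(s\). For
\(r<s\), it exceeds \(r\) exactly when the random point of this gap avoids
\([t-r,t+r]\). The expected distance is therefore
\(\int_0^s(1-2r/\ell)\,dr=s(\ell-s)/\ell\). This is also the factor by which the
gap product changes when \(t\) is inserted. If \(t\) lies outside all gaps, then
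both sides of the second identity equal \(d(t,T\cup\{0\})\).
\end{proof}

The weight in~\eqref{eq:law} factors over the two sides of the origin, so the
positive and negative parts of \(\T_m\) are independent. The cost at a point
\(t>0\) depends only on the positive part. We state all formulas for the
positive half-line; the negative half-line is its mirror image.

Fix \(m\), and put \(P:=\supp m\cap(0,\infty)\). Define \(u(0):=0\) and
\begin{align*}
  u(t)&:=\sum_{T\subseteq P\cap(0,t)}m(T)\,\Delta(T\cup\{0,t\}) &&(t>0),\\
  v(t)&:=\sum_{T\subseteq P\cap(t,\infty)}m(T)\,\Delta(T\cup\{t\}) &&(t\ge0).
\end{align*}
Then \(Z:=v(0)\) is the normalizing constant of the positive part. Grouping the
sets \(T\) by their point nearest to \(t\) gives
\begin{equation}\label{eq:uv}
  u(t)=t+\sum_{z\in P}m(z)u(z)(t-z)_+,\qquad
  v(t)=1+\sum_{z\in P}m(z)v(z)(z-t)_+.
\end{equation}

\begin{lemma}[Half-line formulas]\label{lem:formulas}
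\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The functions \(u\) and \(v\) are convex and piecewise linear, \(u\) is
strictly increasing, and \(v\ge1\) is nonincreasing. At \(z\in P\), their slopes
jump by \(m(z)u(z)\) and \(m(z)v(z)\), respectively.
\item We have \(u'v-uv'=Z\) on \((0,\infty)\), both for left and for right
derivatives.
\item We have \(G_m(t)=u(t)v(t)/Z\) for \(t\ge0\), and
\(\Pr(z\in\T_m)=m(z)G_m(z)\) for \(z\in P\).
\item Two points \(a<b\) of \(P\) are consecutive points of \(\T_m\) with
probability \(m(a)u(a)(b-a)m(b)v(b)/Z\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) is read off from~\eqref{eq:uv}. The function \(u'v-uv'\) is constant on
each linear piece. By~(i), it does not jump at the points of \(P\). Its value
next to the origin is \(v(0)\), which proves~(ii).

For \(t>0\), Lemma~\ref{lem:fill} shows that \(ZG_m(t)\) is the sum of
\(m(T)\Delta(T\cup\{0,t\})\) over all \(T\subseteq P\setminus\{t\}\). Splitting
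\(T\) at \(t\) factors this sum as \(u(t)v(t)\). The sets containing \(z\)
similarly have total weight \(u(z)m(z)v(z)\). This proves~(iii). Splitting at both
\(a\) and \(b\) proves~(iv).
\end{proof}

Summing part~(iii) over both half-lines gives
\begin{equation}\label{eq:tau}
  \tau(m)=\sum_zm(z)G_m(z).
\end{equation}

\section{Group strategyproofness of \texorpdfstring{\(\FG_q\)}{FG}}\label{sec:gsp}

\begin{restated}{thm:gsp}{Group strategyproofness}
For every \(q\ge1\), the mechanism \(\FG_q\) is group-strategyproof in
expectation.
\end{restated}

A coalition can remove reports only from the true locations of its members. We
therefore compare two cost functions in terms of their values at the points that
have lost weight.

\begin{lemma}[Comparison principle]\label{lem:compare}
Let \(m\) and \(\tilde m\) be weightings, and put
\(D:=\{z:\tilde m(z)<m(z)\}\).
\begin{enumerate}[label=\textup{(\roman*)}]
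\item If \(G_{\tilde m}\le G_m\) on \(D\), then \(G_{\tilde m}\le G_m\) on all of
\(\R\).
\item If \(D\ne\emptyset\) and \(G_{\tilde m}<G_m\) on \(D\), then
\(|\tilde m|>|m|\).
\end{enumerate}
\end{lemma}

Part~(ii) will exclude deviations that do not lower the price, and part~(i) will
exclude those that do. We first deduce the theorem.

\subsection{From the comparison principle to the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gsp}]
Part~(i) with \(D=\emptyset\) shows that \(G_{\x,\lambda}\) is pointwise
nondecreasing in \(\lambda>0\). Together with~\eqref{eq:K-basic}
and~\eqref{eq:price}, this gives
\begin{equation}\label{eq:feasible}
  K(G_{\x,\lambda})\le2q
  \qquad\text{for every profile \(\x\) and every }\lambda>\lambda_q(\x).
\end{equation}

Suppose that a coalition \(S\) changes the reports from \(\x\) to \(\tx\) and
that every member gains. With \(\lambda:=\lambda_q(\x)\) and
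\(\tilde\lambda:=\lambda_q(\tx)\), this means that
\begin{equation}\label{eq:gain}
  G_{\tx,\tilde\lambda}(x_i)<G_{\x,\lambda}(x_i)\qquad\text{for all }i\in S.
\end{equation}
The truthful costs of the members are positive. Hence \(\lambda>0\), and
\(x_i\ne0\) for all \(i\in S\). Put \(X_S:=\{x_i:i\in S\}\). At any point outside
\(X_S\), the profile \(\tx\) has at least as many reports as \(\x\).

\paragraph{Case 1: \(\tilde\lambda\ge\lambda\).}
Take \(m:=m_{\x,\lambda}\) and \(\tilde m:=m_{\tx,\lambda}\), both at the
truthful price. Monotonicity in the price and~\eqref{eq:gain} give
\(G_{\tilde m}<G_m\) on \(X_S\). In particular, \(\tilde m\ne m\). No member of
\(S\) is located at the origin, so the deviation does not increase the number of
nonzero reports. Thus \(|\tilde m|\le|m|\), and \(D\) is nonempty. Since
\(D\subseteq X_S\), Lemma~\ref{lem:compare}(ii) gives \(|\tilde m|>|m|\), a
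contradiction.

\paragraph{Case 2: \(\tilde\lambda<\lambda\).}
The finitely many inequalities~\eqref{eq:gain} are strict, and both sides are
continuous in the price. We can therefore choose
\(\tilde\lambda<\lambda_1<\lambda_2<\lambda\) such that
\[
  G_{\tx,\lambda_1}<G_{\x,\lambda_2}\qquad\text{on }X_S.
\]
Take \(m:=m_{\x,\lambda_2}\) and \(\tilde m:=m_{\tx,\lambda_1}\). Because
\(\lambda_1<\lambda_2\), we again have \(D\subseteq X_S\).
Lemma~\ref{lem:compare}(i) extends the inequality \(G_{\tilde m}\le G_m\) to the
whole line. By~\eqref{eq:K-basic} and~\eqref{eq:feasible},
\[
  K(G_{\x,\lambda_2})\le K(G_{\tx,\lambda_1})\le2q.
\]
This contradicts \(\lambda_2<\lambda_q(\x)\).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:compare}}

We work on the positive half-line. Let \(u,v,Z\) belong to \(m\), and let
\(\tilde u,\tilde v,\tilde Z\) belong to \(\tilde m\). Put
\[
  \sigma:=\tilde m-m,\qquad U:=u\tilde u,\qquad V:=v\tilde v,\qquad
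  D^+:=D\cap(0,\infty).
\]
The function \(U\) is a product of nonnegative increasing convex functions, so
it is increasing and convex. Likewise, \(V\ge1\) is nonincreasing and convex.
The ratio \(\zeta:=U/V\) is a continuous increasing bijection of \([0,\infty)\).

\paragraph{The difference of the two cost functions.}
Consider \(A:=u\tilde u'-u'\tilde u\) and \(B:=v'\tilde v-v\tilde v'\). Both are
constant between consecutive points of \(\supp m\cup\supp\tilde m\). By
Lemma~\ref{lem:formulas}(i), at a point \(z\) the function \(A\) jumps by
\(U(z)\sigma(z)\), and \(B\) jumps by \(-V(z)\sigma(z)\). Also, \(A\) vanishes
near the origin, and \(B\) vanishes beyond the last support point. Hence, for
\(t>0\) outside the two supports,
\[
  A(t)=\sum_{0<z<t}U(z)\sigma(z),\qquad B(t)=\sum_{z>t}V(z)\sigma(z).
\]
On the other hand, Lemma~\ref{lem:formulas}(ii) and~(iii) give
\[
  VA+UB
  =uv\,(\tilde u'\tilde v-\tilde u\tilde v')-\tilde u\tilde v\,(u'v-uv')
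  =Z\tilde Z\,(G_m-G_{\tilde m}).
\]
Define
\[
  w(s):=\sum_{z>0}\min\{s,\zeta(z)\}\,V(z)\,\sigma(z)\qquad(s\ge0).
\]
Combining the last three displays, we obtain
\begin{equation}\label{eq:difference}
  Z\tilde Z\,\bigl(G_m(t)-G_{\tilde m}(t)\bigr)=V(t)\,w(\zeta(t)).
\end{equation}
By continuity, this identity holds for all \(t\ge0\).

\paragraph{Part (i).}
The function \(w\) is piecewise linear and eventually constant, and \(w(0)=0\).
Its slope increases only at points of \(\zeta(D^+)\). By hypothesis
and~\eqref{eq:difference}, \(w\ge0\) on the set \(\{0\}\cup\zeta(D^+)\). Between
consecutive points of this set, \(w\) is concave and hence nonnegative. Beyond
the last point it is concave and eventually constant, and hence nondecreasing.
Thus \(w\ge0\) everywhere. The same argument on the negative half-line completes
the proof of~(i).

\paragraph{Part (ii).}
Define \(H:[0,\infty)\to(0,\infty)\) by \(H(\zeta(t)):=1/V(t)\). This function is
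nondecreasing, and we claim that it is concave. Given \(0\le t_1<t_2\), the
numbers
\[
  c_1:=\frac{V(t_1)-V(t_2)}{U(t_2)V(t_1)-U(t_1)V(t_2)},\qquad
  c_2:=\frac{U(t_2)-U(t_1)}{U(t_2)V(t_1)-U(t_1)V(t_2)}
\]
are nonnegative, and \(c_1U+c_2V\) equals \(1\) at \(t_1\) and at \(t_2\). By
convexity, it is at most \(1\) between them. Dividing by \(V\) gives
\(c_1s+c_2\le H(s)\) on \([\zeta(t_1),\zeta(t_2)]\), with equality at both ends.
This proves the claim.

Suppose that \(D^+\ne\emptyset\). Let \(h\) be the function that vanishes at
\(0\), agrees with \(H\) on \(\zeta(D^+)\), is linear between these points, and
is constant after the last one. Since \(H\) is positive, nondecreasing, and
concave, \(h\) is nondecreasing and concave, and \(h\le H\). Therefore
\[
  h(s)=\sum_{t\in D^+}\eta_t\min\{s,\zeta(t)\}
\]
for some coefficients \(\eta_t\ge0\) that are not all zero. By hypothesis
and~\eqref{eq:difference}, \(w(\zeta(t))>0\) for every \(t\in D^+\). Exchanging
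the order of summation gives
\[
  0<\sum_{t\in D^+}\eta_t\,w(\zeta(t))
   =\sum_{z>0}h(\zeta(z))\,V(z)\,\sigma(z)
   \le\sum_{z>0}\sigma(z).
\]
The last inequality holds term by term. The coefficient \(h(\zeta(z))V(z)\) is
always at most \(1\), and it equals \(1\) wherever \(\sigma(z)<0\).

If \(D^+=\emptyset\), then \(\sum_{z>0}\sigma(z)\ge0\) trivially. The same
alternatives hold on the negative half-line. Since \(D\) meets at least one of
the two half-lines, \(\sum_z\sigma(z)>0\). This proves~(ii). \qed

\section{Social cost approximation for \texorpdfstring{\(\FG_q\)}{FG}}\label{sec:cost}

\begin{restated}{thm:cost}{Social-cost approximation}
For all integers \(q>k\ge1\) and every profile \(\x\),
\[
  \E\bigl[\SC(\x,\FG_q(\x))\bigr]\le\frac{q}{q-k}\,\OPT_k(\x).
\]
\end{restated}

By~\eqref{eq:tau}, the social cost equals the price times the mean size. A
single inequality controls both factors.

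\subsection{Bounding the mean size}

\begin{lemma}[Comparison with a fixed facility set]\label{lem:welfare}
For every weighting \(m\) and every finite nonempty \(F\subseteq\R\),
\[
  \tau(m)\le|F|+\sum_zm(z)\,d(z,F).
\]
\end{lemma}

\begin{proof}
Assign each point of \(\supp m\) to a nearest point of \(F\). By~\eqref{eq:tau},
it suffices to prove that
\begin{equation}\label{eq:cluster}
  \sum_{z\in C}m(z)G_m(z)\le1+\sum_{z\in C}m(z)\,|z-f|
\end{equation}
for every \(f\in\R\) and every \(C\subseteq\supp m\). The origin is always open,
so \(G_m(z)\le|z|\). This proves~\eqref{eq:cluster} for \(f=0\). By symmetry, we
may assume that \(f>0\). Every \(z<0\) then satisfies \(G_m(z)\le|z-f|\).

For \(z>0\), put \(g(z):=u(\min\{z,f\})\,v(\max\{z,f\})/Z\). By
Lemma~\ref{lem:formulas}(ii), both \(u'v\) and \(-uv'\) are at most \(Z\). For
\(z\ge f\), convexity of \(u\) gives
\[
  G_m(z)-g(z)=\frac{(u(z)-u(f))\,v(z)}{Z}
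  \le(z-f)\,\frac{u'(z-)\,v(z)}{Z}\le z-f.
\]
For \(0<z<f\), convexity of \(v\) gives
\[
  G_m(z)-g(z)=\frac{u(z)\,(v(z)-v(f))}{Z}
  \le(f-z)\,\frac{-u(z)\,v'(z+)}{Z}\le f-z.
\]
Finally, differentiating~\eqref{eq:uv} from the right at \(f\) shows that
\[
  \sum_{z\in P}m(z)g(z)
  =\frac{v(f)\bigl(u'(f+)-1\bigr)-u(f)\,v'(f+)}{Z}
  =1-\frac{v(f)}{Z}\le1.
\]
Since \(g\ge0\), these bounds imply~\eqref{eq:cluster}.
\end{proof}

\subsection{Bounding the price}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Write \(\OPT:=\OPT_k(\x)\). Lemma~\ref{lem:welfare}, applied to an optimal
facility set, gives
\begin{equation}\label{eq:tau-opt}
  \tau_{\x,\lambda}\le k+\frac{\OPT}{\lambda}\qquad(\lambda>0).
\end{equation}
Every \(\lambda>\OPT/(q-k)\) therefore satisfies
\(K(G_{\x,\lambda})\le2\tau_{\x,\lambda}\le2q\). Hence the price
\(\lambda^*:=\lambda_q(\x)\) is at most \(\OPT/(q-k)\).

If \(\lambda^*=0\), then every reported location is open and the social cost is
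zero. Otherwise, \eqref{eq:tau} and~\eqref{eq:tau-opt} yield
\[
  \sum_{i\in N}G_{\x,\lambda^*}(x_i)
  =\lambda^*\tau_{\x,\lambda^*}
  \le k\lambda^*+\OPT
  \le\frac{q}{q-k}\,\OPT.\qedhere
\]
\end{proof}

\section{The number of facilities}\label{sec:size}

The price rule bounds the covering number. In other words, it guarantees that
\emph{some} lottery with few facilities serves every point at least as well as
ours. We first show that our lottery is then also small on average. We then
convert the average bound into a bound for every realization.

\subsection{The mean size and the covering number}

\begin{lemma}[The covering number controls the mean size]\label{lem:cover}
Every weighting \(m\) satisfies \(\tau(m)\le4K(G_m)\).
\end{lemma}

\begin{proof}
Let \(\F\ni0\) be a random finite set with \(\E[d(t,\F)]\le G_m(t)\) for all
\(t\). Put \(\tau^+:=\E|\T_m\cap(0,\infty)|\). We prove that
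\(\tau^+\le4\,\E|\F\cap(0,\infty)|\). Adding the mirror-image inequality and
taking the infimum over \(\F\) then proves the lemma.

For \(t>0\) outside \(P\), define
\[
  \alpha:=\frac{u'}{u},\qquad\beta:=-\frac{v'}{v},\qquad
  \gamma:=\max\{\alpha,\beta\}.
\]
These functions are nonnegative. Since \(u\) and \(v\) are piecewise linear,
\(\alpha'=-\alpha^2\) and \(\beta'=\beta^2\). Lemma~\ref{lem:formulas} gives
\(1/G_m=\alpha+\beta\), and hence
\[
  \gamma\,(1-\gamma G_m)=\frac{\alpha\beta}{\alpha+\beta}=\frac{-u'v'}{Z}.
\]
By~\eqref{eq:uv}, \(-v'(t)=\sum_{z>t}m(z)v(z)\). Integrating, we obtain
\begin{equation}\label{eq:tau-integral}
  \int_0^\infty\gamma\,(1-\gamma G_m)\,dt
  =\frac1Z\sum_{z\in P}m(z)v(z)\int_0^zu'(t)\,dt=\tau^+.
\end{equation}

The assumption on \(\F\) implies that
\[
  1-\gamma(t)G_m(t)
  \le\E\bigl[1-\gamma(t)\,d(t,\F)\bigr]
  \le\E\sum_{z\in\F}\bigl(1-\gamma(t)|t-z|\bigr)_+.
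\]
The terms with \(z\le0\) vanish, because convexity of \(u\) and \(u(0)=0\) give
\(\gamma(t)\ge\alpha(t)\ge1/t\). By~\eqref{eq:tau-integral} and Tonelli's
theorem, it remains to prove that
\begin{equation}\label{eq:one-facility}
  \int_0^\infty\gamma(t)\bigl(1-\gamma(t)|t-z|\bigr)_+\,dt\le4
  \qquad\text{for every }z>0.
\end{equation}

Fix \(z>0\), write \(s:=|t-z|\), and put \(\varphi(t):=s/G_m(t)\). This function
is continuous and piecewise smooth on \((0,\infty)\), and \(\varphi(z)=0\). Call
a point \(r\in(0,\infty)\setminus P\) \emph{active} if \(\gamma(r)|r-z|<1\). The
integrand in~\eqref{eq:one-facility} is positive only at active points. At an
active point, \(\varphi(r)=|r-z|\,(\alpha(r)+\beta(r))<2\).

\paragraph{To the right of \(z\).}
Let \(r>z\) be active. The number \(u(t)(1-s\alpha(t))\) is the value at \(z\) of
the tangent to \(u\) at \(t\). By convexity, it is nonincreasing in \(t>z\). It is
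positive at \(t=r\), so \(s\alpha<1\) on \((z,r)\setminus P\). On that set,
\[
  \varphi'=\alpha(1-s\alpha)+\beta(1+s\beta)\ge\gamma(1-s\gamma)_+,
\]
because both summands are nonnegative and \(\gamma\) is one of \(\alpha,\beta\).
The integral over \((z,r)\) is thus at most \(\varphi(r)<2\). Taking the supremum
over active \(r\) bounds the integral over \((z,\infty)\) by \(2\).

\paragraph{To the left of \(z\).}
Let \(r<z\) be active. The number \(v(t)(1-s\beta(t))\) is the value at \(z\) of
the tangent to \(v\) at \(t\), and it is nondecreasing in \(t<z\). Hence
\(s\beta<1\) on \((r,z)\setminus P\). On that set,
\[
  -\varphi'=\alpha(1+s\alpha)+\beta(1-s\beta)\ge\gamma(1-s\gamma)_+.
\]
As before, the integral over \((0,z)\) is at most \(2\). This
proves~\eqref{eq:one-facility}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:recouple}}\label{sec:recouple}

By Lemma~\ref{lem:fill}, the cost at a point depends only on the gap that
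contains it. We may therefore change how successive gaps are coupled, provided
that each gap keeps its probability. We arrange that a short gap is always
followed by a long one.

Consider the positive half-line. For \(z\in P\), put \(y(z):=\Pr(z\in\T_m)>0\).
For an interval \(I\), put \(y(I):=\sum_{z\in I\cap P}y(z)\). For \(a<b\) in
\(\{0\}\cup P\cup\{\infty\}\), let \(\pi(a,b)>0\) be the probability that \(a\)
and \(b\) are consecutive in \(\{0\}\cup(\T_m\cap P)\cup\{\infty\}\). Then
\[
  \sum_{a<b}\pi(a,b)=y(b)=\sum_{c>b}\pi(b,c)\qquad\text{for every }b\in P.
\]

\paragraph{A correlation inequality.}
We claim that
\begin{equation}\label{eq:negative}
  \pi(a,b)\le y(a)\,y(b)\qquad\text{for all }a<b\text{ in }P.
\end{equation}
By Lemma~\ref{lem:formulas}(iii) and~(iv), this is equivalent to
\((b-a)Z\le u(b)v(a)\). Lemma~\ref{lem:formulas}(ii) gives \((u/v)'=Z/v^2\). On
\([a,b]\), the convex function \(v\) is at most its linear interpolant \(\ell\).
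Hence
\[
  \frac{u(b)}{v(b)}\ge Z\int_a^b\frac{dt}{v(t)^2}
  \ge Z\int_a^b\frac{dt}{\ell(t)^2}=\frac{Z\,(b-a)}{v(a)\,v(b)},
\]
which proves the claim.

\paragraph{Coupling the two gaps at a point.}
Fix \(b\in P\), and partition \([0,y(b)]\) into intervals in two ways. The first
partition has one interval of length \(\pi(a,b)\) for each \(a<b\). These
intervals are laid out from the left end, starting with the \(a\) nearest to
\(b\). The second has one interval of length \(\pi(b,c)\) for each \(c>b\). These
are laid out from the right end, starting with the \(c\) nearest to \(b\). Let
\(\rho_b(a,c)\) be the length of the intersection of the intervals of \(a\) and
\(c\). Thus
\[
  \sum_c\rho_b(a,c)=\pi(a,b),\qquad\sum_a\rho_b(a,c)=\pi(b,c).
\]
Suppose that \(a,c\in P\) and \(\rho_b(a,c)>0\). The intervals of the points in
\([a,b)\) and the intervals of the points in \((b,c]\) then together cover
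\([0,y(b)]\). By~\eqref{eq:negative}, their total length is at most
\(y(b)\,y([a,b))+y(b)\,y((b,c])\). Therefore
\begin{equation}\label{eq:long}
  y([a,b))+y((b,c])\ge1.
\end{equation}

\paragraph{The new random set.}
Generate a walk from \(0\) to \(\infty\) as follows. The first step goes to \(b\)
with probability \(\pi(0,b)\). After a step from \(a\) to a point \(b\in P\), the
next step goes to \(c\) with probability \(\rho_b(a,c)/\pi(a,b)\). By induction on
\(b\), the walk uses the step from \(b\) to \(c\) with probability
\(\sum_a\rho_b(a,c)=\pi(b,c)\). Let the positive part of \(\T_m^\circ\) consist
of the visited points of \(P\). Construct the negative part independently in the
same way.

Every step has the same probability as under \(\T_m\), so
\(\E|\T_m^\circ|=\tau(m)\). For \(t>0\), the expected cost after filling is
determined by the step from \(a\) to \(b\) with \(a<t\le b\). It is given by
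Lemma~\ref{lem:fill} if \(b<\infty\), and it is \(t-a\) if \(b=\infty\). Hence
the cost function is still \(G_m\).

Finally, let \(z_1<\cdots<z_r\) be the visited points of \(P\).
Apply~\eqref{eq:long} to \((z_{j-1},z_j,z_{j+1})\) for each \(2\le j\le r-1\),
and sum. The intervals \([z_{j-1},z_j)\) are pairwise disjoint, and so are the
intervals \((z_j,z_{j+1}]\). Thus \(r-2\le2y((0,\infty))\). Adding the bounds for
the two half-lines gives \(|\T_m^\circ|\le2\tau(m)+4\). \qed

\subsection{Completing the count}

\begin{restated}{thm:size}{Number of facilities}
On every profile, \(\FG_q\) opens at most \(16q+1\) facilities in expectation
and at most \(32q+9\) facilities with probability one.
\end{restated}

\begin{proof}
Put \(\lambda^*:=\lambda_q(\x)\). By~\eqref{eq:feasible} and
Lemma~\ref{lem:cover}, we have \(\tau_{\x,\lambda}\le8q\) for every
\(\lambda>\lambda^*\). Continuity gives \(\tau_{\x,\lambda^*}\le8q\). The set
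\(T\) chosen by the mechanism therefore satisfies \(\E|T|\le8q\) and, almost
surely, \(|T|\le16q+4\). For \(\lambda^*>0\) this follows from
Lemma~\ref{lem:recouple}. For \(\lambda^*=0\), the set \(T\) is deterministic and
has size \(\tau_{\x,0}\). In both cases the mechanism opens \(2|T|+1\)
facilities.
\end{proof}

\section{Discussion}\label{sec:discussion}

On the line, a constant-factor increase in the number of facilities removes the
dependence on \(n\) from group-strategyproof approximation. The resulting cost
can be made arbitrarily close to \(\OPT_k\).

\bigskip\noindent\textbf{The limiting ratio.}
No rule with a fixed number \(M\) of facilities has a ratio below \(1\), even if
incentives are ignored. Place \(3^{J-j}\) agents at \(3^j\) for
\(j=1,\ldots,J\), and place enough agents at the origin to make it a median. Then
\(\OPT_k\le\OPT_1=J3^J\). Compared with the origin, a facility at \(f>0\) helps
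only agents at points \(3^j>f/2\), and it saves each of them at most
\(\min\{3^j,f\}\). Its total saving is at most
\(3^J(1+\frac23+\frac29+\cdots)=2\cdot3^J\). Any \(M\) facilities thus have social
cost at least \((J-2M)3^J\), and \(J\) can be arbitrarily large.

\bigskip\noindent\textbf{Computation and constants.}
We have not optimized the constants in Theorem~\ref{thm:size}. Given the price,
the lottery can be sampled with polynomially many arithmetic operations,
using~\eqref{eq:uv} and Section~\ref{sec:recouple}. We make no claim about the
time needed to compute the price itself. The covering number enters the proofs
only through~\eqref{eq:K-basic} and Lemma~\ref{lem:cover}, so any functional with
these properties could replace it.

\bigskip\noindent\textbf{Exactly \(k\) facilities.}
The main remaining question is whether a group-strategyproof mechanism on the
line can have a ratio independent of \(n\) with no extra facilities. We do not
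know the answer even for \(k=2\). Our approach needs the extra facilities in an
essential way, since Lemma~\ref{lem:fill} uses one in every gap and the
comparison principle depends on that exact formula. A natural intermediate goal
is a mechanism with \(k+O(1)\) facilities.

\end{document}
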